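\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{result}{Result}

\begin{document}

\title{Certified Multifidelity Importance Sampling for Gravitational Wave Parameter Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Posterior samples obtained with a cheap gravitational waveform model can be reweighted to represent an expensive one, and tempering the cheap posterior can make this more efficient.
We show that the benefit is limited: for a biased model at signal-to-noise ratio $\rho$, with $n$ parameters and at most $k$ degenerate directions, every temperature gives an efficiency $O(\rho^{-(n-k)})$.
We then give a method that removes this limit.
The data are split into independent pieces, and the cheap model is tested and corrected on its own posterior samples before each piece is used.
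The tests yield a score that certifies the final biasing distribution, on average over the prior and the noise, with no assumption on either waveform model.
For models with $r$ continuous derivatives, the measured efficiency at any fixed sample size can be brought arbitrarily close to one using $O((\ln\ln\rho)^2)$ expensive waveforms if $k=0$, and $O(\rho^{k/r})$ otherwise.
We prove that the latter rate is optimal for approximating the posterior.
The posterior need not be Gaussian or unimodal.
All of our results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

Measuring the properties of a compact binary from its gravitational waves (GWs) commonly takes millions of waveform evaluations, and the most accurate waveform models tend to be the slowest.
Multifidelity importance sampling (MFIS)~\cite{Peherstorfer,Payne} runs the sampler with a cheap model and uses the expensive one only to weight the samples.
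It has two weaknesses.
Its efficiency collapses once the bias of the cheap model exceeds the width of the posterior, as happens at high signal-to-noise ratio (SNR).
It can also fail without warning, because the weights carry no information about a mode that was never sampled.

Saleh, Zimmerman, Chen and Ghattas~\cite{Saleh} addressed the first weakness by tempering the low-fidelity posterior.
They found the optimal temperature for isotropic Gaussians, approximated it for nearby distributions, and more than doubled the efficiency for GW200129.
Tempering lowered the efficiency in some of their other tests, and they called for more reliable ways of modifying the biasing distribution.

Several have since appeared.
Samples can be moved to correct the bias~\cite{Kejriwal,ChenBiros}, or evolved to the new posterior by sequential Monte Carlo~\cite{Williams} or annealed transport~\cite{Sharp}.
Reference~\cite{Williams} reports up to $5.8$ times fewer likelihood evaluations than a fresh GW analysis, and leaves the prediction of its performance as an open problem.
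A Laplace approximation is known to remain efficient at high SNR, provided that the posterior has a unique nondegenerate maximum and that this maximum has been found~\cite{Schillings}.

Closest to our work are methods that refine a surrogate while lowering the temperature~\cite{LiMarzouk,Zou,Cerou} or while running a Markov chain~\cite{Conrad}.
In particular, C\'erou, H\'eas and Rousset~\cite{Cerou} use a pointwise error estimate to decide when to cool, and prove that an idealized version of their estimator is consistent.
A finite-cost guarantee for such methods must overcome a circularity.
The posterior error is controlled by the surrogate error under the \emph{true} posterior~\cite{Helin}, whereas the training points come from the \emph{surrogate} posterior.
The rates known to us avoid this by using trusted error bounds or by exploring the whole prior~\cite{Zou,Oliveira,Kim}.

In this work we resolve the circularity by changing how the temperature is lowered.
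We reveal the data in independent pieces, and analyze each piece with a model that was frozen before the piece was seen.
Errors measured on the surrogate's own samples then control the distance to the true posterior, for any pair of models.
To our knowledge, both this certificate and the resulting cost bounds are new.

Several ingredients are borrowed.
The splitting is Gaussian data thinning~\cite{Neufeld}, a discrete form of stochastic localization~\cite{Eldan}.
Testing a predictor on random points and correcting it on failure goes back to Angluin~\cite{Angluin}, and training on a learner's own distribution appears in Ref.~\cite{Ross}.
Exchanging the true parameter with a posterior draw is standard in the analysis of Thompson sampling~\cite{Russo}.
Waveform differences were interpolated in Ref.~\cite{MooreGair}, and our local interpolant resembles in situ adaptive tabulation~\cite{Pope}.

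In Sec.~\ref{sec:method} we establish the limit of tempering and describe the new method.
Section~\ref{sec:results} presents the certificate, a bound at finite SNR, and the high-SNR cost together with a lower bound.
We discuss limitations in Sec.~\ref{sec:discussion}.
The appendices contain the proofs.

\section{Methodology}
\label{sec:method}

\subsection{Bayesian inference}

We write the whitened data of all detectors as one real vector,
\begin{equation}
 d=h(\theta_*)+\xi,\qquad \xi\sim\mathcal N(0,I),\qquad \theta_*\sim\pi ,
 \label{eq:data}
\end{equation}
where $h$ is the high-fidelity model and $\pi$ is the prior on $\Theta\subset\mathbb R^n$.
The target is
\begin{equation}
 p(\theta)\propto\pi(\theta)\exp\left[d\cdot h(\theta)-\tfrac12|h(\theta)|^2\right].
\end{equation}
The low-fidelity model is $g$.
Unless stated otherwise, probabilities and expectations refer to Eq.~\eqref{eq:data} and to the randomness of the method.
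We measure cost by the number of evaluations of $h$.
As in Ref.~\cite{Saleh}, we assume that independent samples can be drawn from posteriors built with cheap models.

For statements about high SNR only, we use the following \emph{smooth setting}.
The set $\Theta$ is compact and convex, and $\pi$ has a bounded density.
The models are $h=\rho\hat h$ and $g=\rho\hat g$, where $\rho$ sets the SNR scale and $\hat h,\hat g$ have $r\geq2$ continuous derivatives on a neighborhood of $\Theta$.
The Fisher matrix of $\hat h$ has rank at least $n-k\geq1$ at $\pi$-almost every point.
Thus $k$ bounds the number of continuous degeneracies, and multiple modes are allowed even when $k=0$.

\subsection{Multifidelity importance sampling}

Let $\theta_1,\dots,\theta_N$ be independent draws from a biasing density $q$ that is positive wherever $p$ is, and put $w_i=p(\theta_i)/q(\theta_i)$.
The estimate of $\mu=\int fp$ and the effective sample size are
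\begin{equation}
 \tilde\mu=\frac{\sum_iw_if(\theta_i)}{\sum_iw_i},\qquad
 N_{\rm eff}=\frac{(\sum_iw_i)^2}{\sum_iw_i^2}.
\end{equation}
The measured efficiency $N_{\rm eff}/N$ tends to $\varepsilon=1/\int(p^2/q)$ as $N\to\infty$.

A high measured efficiency does not imply a correct answer.
Suppose that $\Theta$ consists of two mirror-image regions, with $h$ and $\pi$ symmetric between them.
Let $g=h$ on the first, and let $g$ be very far from every signal on the second.
With overwhelming probability all low-fidelity samples lie in the first region and $N_{\rm eff}=N$, although half of the posterior is missing.

We therefore control the squared Hellinger distance,
\begin{equation}
 H(p,q)=\int\left(\sqrt p-\sqrt q\right)^2\in[0,2].
\end{equation}
It bounds both the loss of efficiency and the actual error.
For fixed $p$ and $q$ and for $0\leq f\leq1$, Appendix~\ref{app:eff} shows that
\begin{equation}
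 \E\left[1-\frac{N_{\rm eff}}N\right]\leq6\sqrt N\,H,\qquad
 \E|\tilde\mu-\mu|\leq\frac{1/2+6\sqrt H}{\sqrt N}+12H .
 \label{eq:eff}
\end{equation}
When $H\ll N^{-1/2}$, these reduce to the usual bounds for $N$ draws from $p$ itself.

\subsection{The limit of tempering}

Multiplying the noise power spectral density by $T$ gives the biasing density $q^{(T)}\propto\pi\exp[-|d-g|^2/(2T)]$.
For intuition, take two unit Gaussians whose means are a distance $\Delta$ apart.
Then~\cite{Saleh}
\begin{equation}
 \varepsilon=\left(\frac{\sqrt{2T-1}}T\right)^n\exp\left(-\frac{\Delta^2}{2T-1}\right),\qquad T>\tfrac12 .
\end{equation}
For large $\Delta$ the best temperature grows as $\Delta^2$ and the best efficiency falls as $\Delta^{-n}$.
Since $\Delta\propto\rho$, this is the same scaling as for importance sampling from the prior~\cite{SanzAlonso}.

The limit extends beyond Gaussians.
Call $g$ \emph{biased} if, for $\pi$-almost every $\theta_*$,
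\begin{equation}
 \pi\left\{\theta:|\hat g(\theta)-\hat h(\theta_*)|<|\hat g(\theta_*)-\hat h(\theta_*)|\right\}>0 .
 \label{eq:biased}
\end{equation}
At an interior point of the prior's support, it suffices that the usual linear estimate of the systematic error~\cite{Cutler} is nonzero, since the misfit then has a nonzero gradient.

\begin{result}
\label{res:temper}
In the smooth setting, let $g$ be biased and let $0<\alpha<1$.
There is a constant $C$ such that, for all large $\rho$, the following holds with probability at least $1-\alpha$.
Some set $W$ with $p(W)\geq1-\alpha$ satisfies
\begin{equation}
 q^{(T)}(W)\leq C\rho^{-(n-k)}\quad\text{for every }T>0 .
\end{equation}
In particular, $\varepsilon\leq C(1-\alpha)^{-2}\rho^{-(n-k)}$ at every temperature.
\end{result}

The proof is in Appendix~\ref{app:temper}.
Even at the optimal temperature, at least of order $\rho^{n-k}$ samples must be weighted before one falls in $W$.

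\subsection{Cooling by splitting the data}
\label{sec:algorithm}

Choose inverse temperatures $0=\beta_0<\beta_1<\dots<\beta_J=1$ and put $a_j=\beta_j-\beta_{j-1}$.
Draw independent vectors $\xi_j\sim\mathcal N(0,a_jI)$ and set
\begin{equation}
 y_j=a_jd+\xi_j-a_j\sum_{i=1}^J\xi_i .
\end{equation}
These pieces sum to $d$.
Given $\theta_*$ they are jointly Gaussian, with cross-covariances $[a_ia_j+(\delta_{ij}a_j-a_ia_j)]I=\delta_{ij}a_jI$.
They are therefore conditionally independent, with
\begin{equation}
 y_j\sim\mathcal N\left(a_jh(\theta_*),a_jI\right).
 \label{eq:pieces}
\end{equation}

We analyze piece $j$ with its own cheap model $g_j$:
\begin{equation}
 q_0=\pi,\qquad
 q_j(\theta)\propto q_{j-1}(\theta)\exp\left[y_j\cdot g_j(\theta)-\tfrac12a_j|g_j(\theta)|^2\right].
 \label{eq:qj}
\end{equation}
If every $g_j$ were $g$, then $q_j$ would be the tempered posterior at $T=1/\beta_j$, computed from data that actually have noise variance $T$.
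The accumulated model error at a point is
\begin{equation}
 V_j(\theta)=\sum_{i=1}^ja_i|g_i(\theta)-h(\theta)|^2,\qquad V_0=0 .
\end{equation}

The method maintains a working model $\tilde g$, initially $g$, and a score $S$, initially zero.
Stage $j$ has a budget $m_j\geq1$, fixed in advance.
Each step of the stage is one of two kinds, chosen by an independent coin toss.
\begin{itemize}
\item \emph{Test}, with probability $m_j/(m_j+1)$.
Draw a new $\theta\sim q_{j-1}$ and evaluate $h(\theta)$.
Add $\lambda(\theta)/m_j$ to $S$, where
\begin{equation}
 \lambda(\theta)=\min\left\{1,V_{j-1}(\theta)+a_j|\tilde g(\theta)-h(\theta)|^2\right\}-\min\left\{1,V_{j-1}(\theta)\right\}.
 \label{eq:loss}
\end{equation}
Then update $\tilde g$.
\item \emph{Cool}, with probability $1/(m_j+1)$.
Freeze $g_j=\tilde g$, reveal $y_j$, form $q_j$, and end the stage.
\end{itemize}
The update may use everything revealed so far, and may evaluate $h$ at further points.
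It may not use $d$ or the unrevealed pieces, and frozen models are never revised.

Stage $j$ makes $m_j$ tests on average, all drawn from one distribution.
The method thus needs one cheap sampling run for each of $q_1,\dots,q_J$.
Its output is the score $S$ and the biasing density $q_J$, which is reweighted to $p$ as usual.
Since $q_J$ is positive wherever $\pi$ is, the reweighting is consistent for every data set.

\subsection{Local correction of the waveform}
\label{sec:local}

For the cost bounds we use a specific update rule, with tolerances $\tau_j>0$ and a small step size $b>0$.
A test point $\theta_0$ of stage $j$ becomes an \emph{anchor} if $a_j|\tilde g(\theta_0)-h(\theta_0)|^2>\tau_j$.
We then interpolate $h-g$ by a polynomial of degree $r-1$ at the $D=\binom{n+r-1}{n}$ points
\begin{equation}
 \theta_0+\frac b{r-1}(i_1,\dots,i_n),\qquad i_l\in\{0,1,\dots\},\quad\sum_li_l\leq r-1 .
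\end{equation}
The working model at $\theta$ is $g(\theta)$ plus the polynomial of the nearest anchor, with ties going to the older one.
For $r=2$ this is a finite-difference linearization, which uses $n+1$ waveforms.

Suppose that $\Theta$ is convex and that $h-g$ has bounded continuous $r$th derivatives within distance $b$ of $\Theta$.
If the nearest anchor is $\theta_0$, then
\begin{equation}
 |\tilde g(\theta)-h(\theta)|\leq\Lambda\max\{b,|\theta-\theta_0|\}^r .
 \label{eq:interp}
\end{equation}
Here $\Lambda$ is a bound on those derivatives times a constant depending on $n$ and $r$ (Appendix~\ref{app:cost}).
The rule does not need to know $\Lambda$.

\section{Analytical Results}
\label{sec:results}

\subsection{A certificate for arbitrary models}

Our main result is that the method rarely returns a small score together with a poor biasing distribution.

\begin{result}
\label{res:cert}
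Let $m=\min_jm_j$.
For every prior, all measurable $h$ and $g$, every update rule allowed in Sec.~\ref{sec:algorithm}, and every threshold $c\geq0$,
\begin{equation}
 \E\left[H(p,q_J)\,\one\{S\leq c\}\right]\leq8\left(c+\frac1m\right).
 \label{eq:cert}
\end{equation}
\end{result}

If we accept a run when $S\leq c$, the probability of accepting one with $H>t$ is therefore at most $8(c+1/m)/t$.
This bound does not depend on the SNR, the dimension, the mismatch or the number of stages.
It covers missing modes, because $H$ does.

The reason is as follows.
Imagine that each piece $y_j$ had been generated by $g_j$ instead of $h$.
Then $q_{j-1}$ would be the exact posterior during stage $j$, and the test points would have the same conditional distribution as $\theta_*$.
The score would be an unbiased estimate of the truncated error $\min\{1,V_J(\theta_*)\}$ at the true source.
When that error is small, the imagined experiment is statistically close to the real one.
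Appendix~\ref{app:cert} gives the proof.

A rejected run can be repeated from the start with a larger budget.
Given a sequence of settings fixed in advance, with thresholds $c_i$ and minimum budgets $m^{(i)}$, we can sum Eq.~\eqref{eq:cert} over runs.
The first accepted run then obeys the bound $8\sum_i(c_i+1/m^{(i)})$.

\subsection{Accuracy at finite SNR}

For the local rule of Sec.~\ref{sec:local}, the accuracy is set by the size of credible regions of the \emph{true} model.
Define the resolution needed in stage $j$ by
\begin{equation}
 \ell_j=\left(\frac{\tau_j}{a_j\Lambda^2}\right)^{1/(2r)} .
\end{equation}

\begin{result}
\label{res:finite}
Assume Eq.~\eqref{eq:interp} and $b\leq\min_j\ell_j$.
Let $R_j\subset\Theta$ be regions depending only on $y_1,\dots,y_{j-1}$, which all contain $\theta_*$ with joint probability at least $1-\alpha$.
Suppose that $R_j$ never contains more than $K_j$ points with mutual distances exceeding $\ell_j$.
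Put
\begin{equation}
 \zeta=\alpha+\sum_{j=1}^J\left(\tau_j+\frac{K_j}{m_j}\right).
 \label{eq:zeta}
\end{equation}
Then the expected number of evaluations of $h$ is at most $D\sum_jm_j$, and
\begin{equation}
 \E H(p,q_J)\leq8\zeta,\qquad \Pr(S>c)\leq\frac{12\zeta}c\quad(0<c\leq1).
\end{equation}
If anchors are not created in stage 1, the same holds with the $j=1$ term of Eq.~\eqref{eq:zeta} replaced by $\beta_1\int|h-g|^2\pi$.
\end{result}

The regions appear only in the analysis, and the method is never told where they are.
If $R_j$ consists of $K$ islands of diameter at most $\ell_j$, then $K_j=K$ in any dimension.
A good low-fidelity model helps twice: it allows a larger $\beta_1$ before any correction is needed, and it reduces $\Lambda$.

\subsection{Cost at high SNR}

Once a mode is narrow, a single anchor describes it well enough to permit a large drop in temperature.
This lets the effective SNR $\rho\sqrt{\beta_j}$ be raised to the power $3/2$ at each stage.

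\begin{result}
\label{res:cost}
In the smooth setting, fix $0<\eta<1$.
For all large $\rho$ there are settings of the method with $J\leq1+2.5\ln\ln\rho$ and $m\geq6/\eta$ for which Result~\ref{res:finite} holds with $\zeta\leq\eta$.
The number $M$ of evaluations of $h$ obeys
\begin{equation}
 \E M\leq\begin{cases}C(\ln\ln\rho)^2,&k=0,\\ C\rho^{k/r},&k\geq1,\end{cases}
 \label{eq:cost}
\end{equation}
where $C$ depends on $\eta$, the prior and $\hat h,\hat g$, but not on $\rho$.
\end{result}

Results~\ref{res:finite} and~\ref{res:cost} are proved in Appendix~\ref{app:cost}.
To compare with tempering, fix a sample size $N$ and $0<\delta<1$, and take $\eta=\delta/(48\sqrt N)$.
Equation~\eqref{eq:eff} then gives
\begin{equation}
 \E[N_{\rm eff}/N]\geq1-\delta
\end{equation}
at a total cost of $M+N$ high-fidelity waveforms.
For 15 parameters with no continuous degeneracy, the cost of optimally tempered MFIS grows at least as $\rho^{15}$, while ours grows at most as $(\ln\ln\rho)^2$.
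For 11 parameters with one degeneracy and $r=2$, the two rates are $\rho^{10}$ and $\rho^{1/2}$.
By comparison, interpolating $h-g$ to a fixed accuracy on a grid over the whole prior, using Eq.~\eqref{eq:interp}, takes of order $\rho^{n/r}$ waveforms.

The certificate comes at the cost in Eq.~\eqref{eq:cost}.
With $c=\sqrt\eta$, the run is accepted with probability at least $1-12\sqrt\eta$, and the right side of Eq.~\eqref{eq:cert} is at most $10\sqrt\eta$.

\subsection{A lower bound}

The constant in Eq.~\eqref{eq:cost} depends on the models only through a bound on the $r$th derivatives of $\hat h-\hat g$ and the constants $s$ and $C_0$ of Appendix~\ref{app:temper}.
With these held fixed, the exponent $k/r$ cannot be improved.

\begin{result}
\label{res:lower}
Let $1\leq k<n$ and $r\geq2$.
There is $c_0>0$ such that, for each $\rho\geq1$, some finite family of problems in the smooth setting has the following properties.
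The constants just listed are bounded independently of $\rho$.
Any procedure that sees $d$, evaluates $h$ adaptively, and returns a density $q$ with $\E H(p,q)\leq c_0$ for every member of the family has $\E M\geq c_0\rho^{k/r}$ for some member.
\end{result}

The construction is given in Appendix~\ref{app:lower}.

\section{Discussion}
\label{sec:discussion}

A single temperature can widen a biased posterior, but the resulting efficiency still falls by a power of the SNR for every measured parameter.
Using the high-fidelity waveforms to correct the model during cooling removes this loss.
Splitting the data makes the correction verifiable, because every model is tested before it meets the piece that it will analyze.
Result~\ref{res:cert} holds for any update rule, so it also covers Gaussian processes, neural networks, and corrections that exploit the known angular dependence of higher modes.

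The guarantees have limits.
They are averages over sources drawn from the prior, with Gaussian noise and a correct high-fidelity model, and they do not hold for every individual data set.
If the density of the actual data is at most $B$ times that implied by Eq.~\eqref{eq:data}, the error bounds grow by at most a factor $B$.
Glitches are not otherwise covered.
The score certifies the waveform approximation and presumes that the cheap sampler works correctly.
We control the Hellinger distance, the estimation error and the measured efficiency, but not the $N\to\infty$ limit $\varepsilon$, which can be dominated by regions of negligible posterior mass.
We do not claim that the rate for $k=0$ is optimal.

Finally, we have run no numerical experiments.
The constant in Eq.~\eqref{eq:cost} can be large for wide priors and many parameters, and our count omits the $J$ cheap sampling runs and the cost of evaluating the corrections.
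The method is therefore most promising when the high-fidelity model is far slower than its surrogate.
The SNR at which it overtakes existing methods in wall time remains to be measured.

\appendix

\section{Efficiency and the Hellinger distance}
\label{app:eff}

Here $w=p/q$, so that $H=\E_q(\sqrt w-1)^2$.
Minimizing a quadratic shows that $1-N_{\rm eff}/N=\min_tN^{-1}\sum_i(1-tw_i)^2$.
Taking $t=0$ and $t=1$ gives
\begin{equation}
 1-\frac{N_{\rm eff}}N\leq\sum_i\min\left\{1,\frac{(w_i-1)^2}N\right\}.
\end{equation}
Put $x=(1+\sqrt N)^{1/2}$, so that $(x-1)^2(x+1)^2=N$.
Considering $\sqrt{w_i}\leq x$ and $\sqrt{w_i}>x$ separately, each term is at most $(x+1)^2(\sqrt{w_i}-1)^2/N$.
Since $(x+1)^2\leq6\sqrt N$, the first bound in Eq.~\eqref{eq:eff} follows.

For the second, let $\langle F\rangle=N^{-1}\sum_iF(\theta_i)-\E_qF$.
We have $\tilde\mu-\mu=\langle w(f-\mu)\rangle-(\tilde\mu-\mu)\langle w\rangle$ and $|\tilde\mu-\mu|\leq1$, so
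\begin{equation}
 |\tilde\mu-\mu|\leq|\langle f\rangle|+|\langle(w-1)(f-\mu)\rangle|+|\langle w-1\rangle| .
\end{equation}
The first term has mean at most $1/(2\sqrt N)$.
Where $w\leq4$ we have $(w-1)^2\leq9(\sqrt w-1)^2$, and elsewhere $w-1\leq3(\sqrt w-1)^2$.
Using the variance for the first part and the triangle inequality for the second gives $\E|\langle(w-1)F\rangle|\leq3\sqrt{H/N}+6H$ whenever $|F|\leq1$.
Applying this to the last two terms completes the proof.

\section{Credible regions and the limit of tempering}
\label{app:temper}

We work in the smooth setting.
At almost every point, the Jacobian of $\hat h$ has a nonzero minor of size $n-k$.
Let $\Pi$ select the data coordinates of that minor, and let $v$ select the $k$ parameters outside it.
By the inverse function theorem, $\theta\mapsto(\Pi\hat h(\theta),v(\theta))$ has a Lipschitz inverse on a ball around the point.
Countably many such balls cover almost all of the prior.
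Hence, for any $\alpha_0>0$, there are sets $U_1,\dots,U_s\subset\Theta$ whose union has prior mass at least $1-\alpha_0$, and a constant $C_0$, such that
\begin{equation}
 |\theta-\theta'|\leq C_0\left(|\Pi_i\hat h(\theta)-\Pi_i\hat h(\theta')|+|v_i(\theta)-v_i(\theta')|\right),\qquad\theta,\theta'\in U_i .
 \label{eq:chart}
\end{equation}

For a data vector $x$ and a radius $u>0$, define
\begin{equation}
 R(x,u)=\bigcup_{i=1}^s\left\{\theta\in U_i:|\Pi_i(\hat h(\theta)-x)|\leq u\right\}.
\end{equation}
Suppose that $x=\hat h(\theta_*)+\xi'/\sigma$, with $\xi'$ standard normal and independent of $\theta_*$.
Applying Chebyshev's inequality in the first $U_i$ that contains $\theta_*$ gives
\begin{equation}
 \Pr\left(\theta_*\in\textstyle\bigcup_iU_i,\ \theta_*\notin R(x,z/\sigma)\right)\leq n/z^2 .
 \label{eq:coverage}
\end{equation}
The map $(\Pi_i\hat h,v_i)$ sends the $i$th part of $R(x,u)$ into the product of an $(n-k)$-dimensional ball of radius $u$ and a bounded $k$-dimensional set.
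Divide this product into cubes of diameter $\ell/(2C_0)$.
By Eq.~\eqref{eq:chart}, points more than $\ell$ apart fall in different cubes.
For $\ell\leq1$, the number of such points in $R(x,u)$ is therefore at most
\begin{equation}
 C\ell^{-k}(1+u/\ell)^{n-k},
 \label{eq:packing}
\end{equation}
uniformly in $x$.
Taking $\ell=u\leq1$ and covering by balls around a maximal separated set shows that $R(x,u)$ has volume $O(u^{n-k})$.

We now prove Result~\ref{res:temper}.
Let $X(\theta)=\pi\{\theta':|d-g(\theta')|\leq|d-g(\theta)|\}$.
Restricting the normalizing integral of $q^{(T)}$ to this set gives
\begin{equation}
 q^{(T)}(\theta)\leq\pi(\theta)/X(\theta)\quad\text{for all }T>0 .
 \label{eq:envelope}
\end{equation}
For fixed $\theta_*$ and $\xi$, we have $d/\rho\to\hat h(\theta_*)$.
Fatou's lemma and Eq.~\eqref{eq:biased} then give $\liminf_{\rho\to\infty}X(\theta_*)>0$ almost surely.
Take $\alpha_0=\alpha^2/3$, and choose $x_0>0$ such that $\Pr(X(\theta_*)<x_0)\leq\alpha_0$ for all large $\rho$.
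With $z^2=n/\alpha_0$, set
\begin{equation}
 W=R(d/\rho,z/\rho)\cap\{X\geq x_0\}.
\end{equation}
Then $\E\,p(W^c)=\Pr(\theta_*\notin W)\leq\alpha^2$.
By Markov's inequality, $p(W)\geq1-\alpha$ with probability at least $1-\alpha$.
Equation~\eqref{eq:envelope} and the volume bound give $q^{(T)}(W)\leq C\rho^{-(n-k)}$.
Finally, the Cauchy--Schwarz inequality gives $p(W)^2\leq q^{(T)}(W)/\varepsilon$.

\section{Derivation of the certificate}
\label{app:cert}

\subsection{The two experiments}

The \emph{record} of a run consists of its coin tosses, test points, evaluations, updates and revealed pieces.
Let $P$ be the joint law of $\theta_*$ and the record.
By Eq.~\eqref{eq:pieces}, $P$ can be generated by drawing $\theta_*\sim\pi$, running the method, and drawing each $y_j$ only at the moment it is revealed.
Let $Q$ be generated in the same way, except that
\begin{equation}
 y_j\sim\mathcal N\left(a_jg_j(\theta_*),a_jI\right).
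\end{equation}
Tests evaluate the true function $h$ under both laws.
We use the same letters for densities with respect to a common dominating measure.

Under either law, only the pieces have conditional distributions that depend on $\theta_*$.
Bayes' rule therefore gives two facts.
Under $P$, the law of $\theta_*$ given the complete record is $p$, because $\sum_jy_j=d$ and $\sum_ja_j=1$.
Under $Q$, its law given the record before any step of stage $j$ is $q_{j-1}$, and given the complete record it is $q_J$.

Index the steps by $t$, and let $j(t)$ be the stage of step $t$.
Let $F_t\geq0$ be a function on $\Theta$ determined by the record before that step.
Conditionally on this record, both $\one\{t\text{ cools}\}F_t(\theta_*)$ and $\one\{t\text{ tests}\}F_t(\theta_t)/m_j$ have $Q$-mean $(m_j+1)^{-1}\int F_tq_{j-1}$, where $j=j(t)$ and $\theta_t$ is the test point.
Summing over $t$ gives
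\begin{equation}
 \E_Q\sum_{t\ {\rm cools}}F_t(\theta_*)=\E_Q\sum_{t\ {\rm tests}}\frac{F_t(\theta_t)}{m_{j(t)}} .
 \label{eq:swap}
\end{equation}

We also need to pass from joint laws to posteriors.
For a complete record $\omega$, put $\gamma=\int\sqrt{pq_J}=1-H(p,q_J)/2$.
Integrating $(\sqrt P-\sqrt Q)^2$ over $\theta_*$ gives
\begin{equation}
 P(\omega)+Q(\omega)-2\gamma\sqrt{P(\omega)Q(\omega)}\geq(1-\gamma^2)P(\omega)\geq(1-\gamma)P(\omega).
\end{equation}
Thus, for any event $B$ determined by the record,
\begin{equation}
 \E_P\left[H(p,q_J)\one_B\right]\leq2\int_B\left(\sqrt P-\sqrt Q\right)^2 .
 \label{eq:conditional}
\end{equation}

\subsection{Comparison of the experiments}

Let $\mathcal R_t\subset\Theta$ be any sets determined by the record before step $t$.
Let $A$ be the event that $\theta_*\in\mathcal R_t$ at every cooling step.
Writing $\lambda_t$ for the function in Eq.~\eqref{eq:loss} at step $t$, define
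\begin{equation}
 L=\E_Q\sum_{t\ {\rm tests}}\frac{\lambda_t(\theta_t)\one\{\theta_t\in\mathcal R_t\}}{m_{j(t)}} .
 \label{eq:L}
\end{equation}
We claim that
\begin{align}
 \int_A\left(\sqrt P-\sqrt Q\right)^2&\leq4L,\label{eq:c1}\\
 H(P,Q)&\leq4L+3P(A^c),\label{eq:c2}\\
 \E_QS&\leq2L+2P(A^c).\label{eq:c3}
\end{align}
The first two are localized Gaussian versions of the chain rule for the Hellinger distance~\cite{Jayram}.
We prove all three directly.

Let $\kappa$ be the first stage $j$ at whose cooling step either $\theta_*\notin\mathcal R_t$ or $V_j(\theta_*)>1$, and put $\kappa=J+1$ if there is none.
We distinguish three disjoint events:
\begin{itemize}
\item $B_0$: there is no such stage;
\item $B_1$: at stage $\kappa$ we have $\theta_*\in\mathcal R_t$ and $V_\kappa(\theta_*)>1$;
\item $B_2$: at stage $\kappa$ we have $\theta_*\notin\mathcal R_t$.
\end{itemize}
Note that $B_2\subset A^c$.

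Put $Y=\sum_{t\ {\rm cools}}\lambda_t(\theta_*)\one\{\theta_*\in\mathcal R_t\}$, so that $\E_QY=L$ by Eq.~\eqref{eq:swap}.
At the cooling step of stage $j$ we have $\lambda_t=\min\{1,V_j\}-\min\{1,V_{j-1}\}$, so the sum telescopes for as long as $\theta_*$ stays in the sets.
Hence $Y\geq V_{\kappa-1}(\theta_*)$ always, and $Y\geq1$ on $B_1$.
It follows that
\begin{equation}
 \E_QV_{\kappa-1}(\theta_*)\leq L,\qquad Q(B_1)\leq L .
\end{equation}

Define a third law $Q'$, which generates $y_j$ from $g_j$ for $j<\kappa$ and from $h$ for $j\geq\kappa$.
This is well defined, since whether $\kappa=j$ is decided by $\theta_*$ and the record before $y_j$ is drawn.
The laws $Q$ and $Q'$ agree until $y_\kappa$ is drawn.
They therefore coincide on $B_0$, give the same probability to each $B_i$, and give the same law to $V_{\kappa-1}(\theta_*)$.

The laws $Q'$ and $P$ differ only in the means of the pieces with $j<\kappa$.
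Each such piece contributes $a_j|g_j(\theta_*)-h(\theta_*)|^2/2$ to the Kullback--Leibler divergence.
The chain rule for this divergence and the standard inequality $H\leq{\rm KL}$ give
\begin{equation}
 H(P,Q')\leq{\rm KL}(Q'\|P)=\tfrac12\E_QV_{\kappa-1}(\theta_*)\leq L/2 .
\end{equation}
Write $I_i=\int_{B_i}(\sqrt P-\sqrt{Q'})^2$, so that $I_0+I_1+I_2\leq L/2$.
For nonnegative numbers,
\begin{equation}
 x\leq2y+2(\sqrt x-\sqrt y)^2 .
 \label{eq:elementary}
\end{equation}
Integrating this inequality gives $P(B_1)\leq2L+2I_1$ and $Q(B_2)\leq2P(A^c)+2I_2$.

The integral of $(\sqrt P-\sqrt Q)^2$ over $B_0$ equals $I_0$.
Over $B_1$ it is at most $P(B_1)+Q(B_1)\leq3L+2I_1$.
Over $B_2$ it is at most $P(B_2)+Q(B_2)\leq3P(A^c)+2I_2$.
Since $A\subset B_0\cup B_1$, adding the first two bounds proves Eq.~\eqref{eq:c1}.
Adding all three proves Eq.~\eqref{eq:c2}.

Finally, Eq.~\eqref{eq:swap} with $F_t=\lambda_t$ gives $\E_QS=\E_Q\min\{1,V_J(\theta_*)\}$.
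On $B_0\cup B_1$ this minimum is at most $Y$.
Hence $\E_QS\leq L+Q(B_2)$, which proves Eq.~\eqref{eq:c3}.

\subsection{Proof of Result~\ref{res:cert}}

Take $\mathcal R_t=\Theta$ if the score before step $t$ is at most $c$, and $\mathcal R_t=\emptyset$ otherwise.
The score never decreases and the last step is a cooling step, so $A=\{S\leq c\}$.
The sum in Eq.~\eqref{eq:L} is the score stopped when it first exceeds $c$.
Each increment is at most $1/m$, so $L\leq c+1/m$.
Equations~\eqref{eq:conditional} and~\eqref{eq:c1} now give Eq.~\eqref{eq:cert}.

\section{Cost of the local correction}
\label{app:cost}

\subsection{Interpolation error}

Subtract from $h-g$ its Taylor polynomial of degree $r-1$ at $\theta_0$.
The remainder is at most $\Lambda_0|\theta-\theta_0|^r$, where $r!\Lambda_0$ bounds the norm of the $r$th derivative.
Interpolation reproduces the Taylor polynomial, so the error is the difference between the remainder and its interpolant.
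At the nodes, the remainder is at most $\Lambda_0b^r$.
The Lagrange basis consists of fixed polynomials of degree $r-1$ in $(\theta-\theta_0)/b$.
The interpolant of the remainder is therefore at most $C_{n,r}\Lambda_0b^r(1+|\theta-\theta_0|/b)^{r-1}$.
Adding the two bounds gives Eq.~\eqref{eq:interp}.

\subsection{Proof of Result~\ref{res:finite}}

Take $\mathcal R_t=R_{j(t)}$, so that $P(A^c)\leq\alpha$.
By Eq.~\eqref{eq:interp}, a test point of stage $j$ within $\ell_j$ of an existing anchor has $a_j|\tilde g-h|^2\leq\tau_j$, and does not become an anchor.
The anchors created in stage $j$ are thus more than $\ell_j$ apart, and at most $K_j$ of them lie in $R_j$.
These tests have $\lambda_t\leq1$, and tests that create no anchor have $\lambda_t\leq\tau_j$.
The mean number of tests is $m_j$ under both $P$ and $Q$, so
\begin{equation}
 L\leq\sum_j\left(\tau_j+K_j/m_j\right)=\zeta-\alpha .
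\end{equation}
If no anchors are created in stage 1, its tests are prior draws with $\lambda_t\leq\beta_1|h-g|^2$, which gives the alternative first term.

Equations~\eqref{eq:c2} and~\eqref{eq:c3} give $H(P,Q)\leq4\zeta$ and $\E_QS\leq2\zeta$.
Equation~\eqref{eq:conditional} then gives $\E H(p,q_J)\leq8\zeta$.
By Eq.~\eqref{eq:elementary} and Markov's inequality,
\begin{equation}
 P(S>c)\leq2Q(S>c)+2H(P,Q)\leq4\zeta/c+8\zeta\leq12\zeta/c .
\end{equation}
Each test uses at most $D$ evaluations, which proves the cost bound.

\subsection{Proof of Result~\ref{res:cost}}

In this subsection $C$ denotes constants independent of $\rho$ and $j$.
Set
\begin{equation}
 \rho_j=\rho^{(2/3)^{J-j}},\qquad\beta_j=\rho_j^2/\rho^2\quad(1\leq j\leq J),\qquad b=1/\rho ,
\end{equation}
with $J$ chosen so that $e\leq\rho_1<e^{3/2}$.
Then $\rho_j\geq\exp[(3/2)^{j-1}]$.
Taking $j=J$ gives $J\leq1+2.5\ln\ln\rho$, and hence $2^J\leq2(\ln\rho)^2$.
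Choose $\tau_j=2^{-j}\eta/6$ for $j<J$ and $\tau_J=\eta/6$, so that $\sum_j\tau_j\leq\eta/3$.

Use the construction of Appendix~\ref{app:temper} with $\alpha_0=\eta/6$.
Let $R_1=\Theta$, and for $j\geq2$ let
\begin{equation}
 R_j=R(x_j,u_j),\qquad x_j=\frac{y_1+\dots+y_{j-1}}{\beta_{j-1}\rho},\qquad u_j=\frac{(6n2^j/\eta)^{1/2}}{\rho_{j-1}} .
\end{equation}
By Eq.~\eqref{eq:pieces}, $x_j$ equals $\hat h(\theta_*)$ plus white noise of standard deviation $1/\rho_{j-1}$.
Equation~\eqref{eq:coverage} shows that the regions all contain $\theta_*$ except with probability at most $\alpha_0+\sum_j2^{-j}\eta/6\leq\eta/3$.

We may take $\Lambda=\rho\hat\Lambda$ with a constant $\hat\Lambda\geq1$.
Since $a_j\leq\beta_j$ and $r\geq2$,
\begin{equation}
 \ell_j\geq\ell_j':=\left(\frac{\sqrt{\tau_j}}{\hat\Lambda\rho_j}\right)^{1/r}\geq C^{-1}2^{-j/4}\rho_j^{-1/2},\qquad\ell_j'\leq1 .
\end{equation}
In particular $b\leq\ell_j$ for every $j$ once $\rho$ is large.
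Using $\rho_{j-1}=\rho_j^{2/3}$, we find for $j\geq2$ that
\begin{equation}
 u_j/\ell_j'\leq C2^{3j/4}\rho_j^{-1/6}\leq C ,
\end{equation}
because $\rho_j$ grows doubly exponentially in $j$.
By Eq.~\eqref{eq:packing} we can therefore take $K_j=C(\ell_j')^{-k}\geq1$.
This choice also covers $j=1$, since $\ell_1'$ is bounded below and $\Theta$ is compact.

Choose $m_j=6JK_j/\eta$ for $j<J$ and $m_J=6K_J/\eta$.
Then $\sum_jK_j/m_j\leq\eta/3$, so $\zeta\leq\eta$.
If $k=0$, the $K_j$ are bounded and $\sum_jm_j\leq CJ^2$.
If $k\geq1$, then $m_J\leq C\rho^{k/r}$, while
\begin{equation}
 \sum_{j<J}m_j\leq CJ^22^{Jk/(2r)}\rho^{2k/(3r)}=o(\rho^{k/r}).
\end{equation}
Multiplying by $D$ proves Eq.~\eqref{eq:cost}.

\section{Derivation of the lower bound}
\label{app:lower}

Take the uniform prior on $[0,1]^n$ and write $\theta=(u,v)$ with $v\in[0,1]^k$.
Let $\psi\neq0$ be a smooth function supported in the interior of $[0,1]^k$ and odd under reflection through its center.
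Put $\nu=\lfloor\rho^{1/r}\rfloor$ and divide the range of $v$ into $\nu^k$ equal cells, indexed by $i\in\{0,\dots,\nu-1\}^k$.
For each choice of signs $\sigma_i=\pm1$, define
\begin{equation}
 \hat g(\theta)=(u,0),\qquad\hat h(\theta)=\Big(u,\ \rho^{-1}\sum_i\sigma_i\psi(\nu v-i)\Big).
\end{equation}
The $r$th derivatives of $\hat h-\hat g$ are bounded independently of $\rho$, since $\nu^r\leq\rho$.
Equation~\eqref{eq:chart} holds on all of $\Theta$ with $s=C_0=1$.

Write $d=(d',d'')$, where $d''$ is the last component.
The posterior is a product of a density in $u$, which does not involve the signs, and a density in $v$.
On cell $i$ the latter equals
\begin{equation}
 \frac{\exp\left[d''\sigma_i\psi(\nu v-i)-\psi(\nu v-i)^2/2\right]}{\int_{[0,1]^k}\exp\left[d''\psi-\psi^2/2\right]} .
\end{equation}
Because $\psi$ is odd, neither this normalization nor the distribution of $d$ depends on the signs.
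Let $p_\pm$ be the posteriors with all signs equal to $\pm1$, and put $H_0=H(p_+,p_-)$.
Each cell contributes $H_0/\nu^k$ to this distance.
Moreover $H_0$ is a function of $d''$ alone, is positive for $d''\neq0$, and has a mean $e_0>0$ that does not depend on $\rho$.

Now draw the signs independently and uniformly.
They are then independent of $d$.
We may assume that each evaluation of $h$ reveals the sign of its cell, since it can reveal nothing more.
Given $d$ and everything the procedure has seen, the unrevealed signs remain uniform.
For any $q$,
\begin{equation}
 \tfrac12(\sqrt{p_+}-\sqrt q)^2+\tfrac12(\sqrt{p_-}-\sqrt q)^2\geq\tfrac14(\sqrt{p_+}-\sqrt{p_-})^2 .
\end{equation}
Each unvisited cell therefore contributes at least $H_0/(4\nu^k)$ to the conditional mean of $H(p,q)$.
At least $\nu^k-M$ cells are unvisited and $H_0\leq2$, so
\begin{equation}
 \E H(p,q)\geq\frac{e_0}4-\frac{\E M}{2\nu^k},
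\end{equation}
where the expectations include the signs.
If $\E H(p,q)\leq e_0/8$ for every choice of signs, then some choice has $\E M\geq e_0\nu^k/4$.
Since $\nu\geq\rho^{1/r}/2$, Result~\ref{res:lower} follows with $c_0=2^{-k-2}e_0$.

\begin{thebibliography}{99}
\bibitem{Peherstorfer} B.~Peherstorfer, T.~Cui, Y.~Marzouk and K.~Willcox, Comput. Methods Appl. Mech. Eng. \textbf{300}, 490 (2016).
\bibitem{Payne} E.~Payne, C.~Talbot and E.~Thrane, Phys. Rev. D \textbf{100}, 123017 (2019).
\bibitem{Saleh} B.~Saleh, A.~Zimmerman, P.~Chen and O.~Ghattas, ``Tempered multifidelity importance sampling for gravitational wave parameter estimation,'' arXiv:2405.19407.
\bibitem{Kejriwal} S.~Kejriwal, F.~Duque, A.~J.~K.~Chua and J.~Gair, ``Bias-corrected importance sampling for inferring beyond-vacuum-GR effects in gravitational-wave sources'' (2025).
\bibitem{ChenBiros} Y.~Chen and G.~Biros, ``Proximal-IMH: Proximal posterior proposals for independent Metropolis-Hastings with approximate operators,'' arXiv:2602.21426.
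\bibitem{Williams} M.~J.~Williams, ``Accelerated sequential posterior inference via reuse for gravitational-wave analyses,'' arXiv:2511.04218.
\bibitem{Sharp} D.~Sharp, B.~van Bloemen Waanders and Y.~Marzouk, ``Sampling through iterated approximation: Gradient-free and multi-fidelity Bayesian inference via transport,'' arXiv:2603.12448.
\bibitem{Schillings} C.~Schillings, B.~Sprungk and P.~Wacker, Numer. Math. \textbf{145}, 915 (2020).
\bibitem{LiMarzouk} J.~Li and Y.~M.~Marzouk, ``Adaptive construction of surrogates for the Bayesian solution of inverse problems,'' arXiv:1309.5524.
\bibitem{Zou} Z.~Zou, S.~Mukherjee, H.~Antil and W.~Aquino, ``Adaptive particle-based approximations of the Gibbs posterior for inverse problems,'' arXiv:1907.01551.
\bibitem{Cerou} F.~C\'erou, P.~H\'eas and M.~Rousset, ``Adaptive reduced tempering for Bayesian inverse problems and rare event simulation,'' arXiv:2410.18833.
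\bibitem{Conrad} P.~R.~Conrad, Y.~M.~Marzouk, N.~S.~Pillai and A.~Smith, J. Am. Stat. Assoc. \textbf{111}, 1591 (2016).
\bibitem{Helin} T.~Helin, A.~Stuart, A.~Teckentrup and K.~Zygalakis, arXiv:2302.04518.
\bibitem{Oliveira} R.~Oliveira, L.~Ott and F.~Ramos, ``No-regret approximate inference via Bayesian optimisation,'' in \emph{Proc. UAI} (2021).
\bibitem{Kim} H.~Kim and D.~Sanz-Alonso, arXiv:2401.17037.
\bibitem{Neufeld} A.~Neufeld, A.~Dharamshi, L.~L.~Gao and D.~Witten, ``Data thinning for convolution-closed distributions,'' J. Mach. Learn. Res. \textbf{25} (2024).
\bibitem{Eldan} R.~Eldan, Geom. Funct. Anal. \textbf{23}, 532 (2013).
\bibitem{Angluin} D.~Angluin, Mach. Learn. \textbf{2}, 319 (1988).
\bibitem{Ross} S.~Ross, G.~Gordon and J.~A.~Bagnell, ``A reduction of imitation learning and structured prediction to no-regret online learning,'' in \emph{Proc. AISTATS} (2011).
\bibitem{Russo} D.~Russo and B.~Van Roy, Math. Oper. Res. \textbf{39}, 1221 (2014).
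\bibitem{MooreGair} C.~J.~Moore and J.~R.~Gair, Phys. Rev. Lett. \textbf{113}, 251101 (2014).
\bibitem{Pope} S.~B.~Pope, Combust. Theory Model. \textbf{1}, 41 (1997).
\bibitem{SanzAlonso} D.~Sanz-Alonso and Z.~Wang, ``Bayesian update with importance sampling: Required sample size,'' arXiv:2009.10831.
\bibitem{Cutler} C.~Cutler and M.~Vallisneri, Phys. Rev. D \textbf{76}, 104018 (2007).
\bibitem{Jayram} T.~S.~Jayram, ``Hellinger strikes back: A note on the multi-party information complexity of AND,'' in \emph{Proc. APPROX-RANDOM} (2009).
\end{thebibliography}

\end{document}
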